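\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tl}[1]{\mathsf{TL}_{#1}}
\newcommand{\V}[1]{\mathsf{V}_{#1}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\XX}{\mathbb X}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\YY}{\mathbb Y}
\newcommand{\ir}{\mathrm i}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf On the reality of spectra of\\ inhomogeneous double-row transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

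\begin{document}
\maketitle

\begin{abstract}
Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin proved that, for real $\beta$, the Hamiltonian $h=-\sum_i e_i$ is self-adjoint for a suitable inner product on each standard module over the Temperley-Lieb algebra $\tl n(\beta)$. We extend this theorem from $h$ to the whole commuting family of double-row transfer matrices, and from the homogeneous model to every self-conjugate set of complex inhomogeneities in a strip whose width is the crossing parameter. For $\beta\ge0$, this covers all real inhomogeneities compatible with positive Boltzmann weights. The inner product is explicit and does not depend on the spectral parameter. The strip is optimal for every real $\beta$: each point of its edge gives Jordan blocks on a standard module, and each point outside it gives non-real eigenvalues.

\bigskip
\noindent Keywords: Temperley-Lieb algebra, double-row transfer matrix, inhomogeneous loop model, six-vertex model, reality of spectra.
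\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The dense loop model on a strip and the $U_q(sl_2)$-invariant six-vertex model are governed by the same commuting family of elements of the Temperley-Lieb algebra $\tl n(\beta)$, the double-row transfer matrices \cite{S88,BPO96,PRZ06}. For $\beta\in\RR$, write
\begin{equation}
|\beta|=2\cos\lambda,\qquad \lambda\in[0,\tfrac\pi2]\cup\ir\RR_{>0},\qquad [x]=\frac{\sin\lambda x}{\sin\lambda},
\end{equation}
with $[x]=x$ if $\lambda=0$. The face operators are
\begin{equation}\label{eq:X}
X_j(x)=[1-x]+\epsilon\,[x]\,e_j ,
\end{equation}
where $\epsilon=1$ for $\beta\ge0$ and $\epsilon=-1$ for $\beta<0$. Spectral parameters are thus measured in units of $\lambda$. The transfer matrix with inhomogeneities $\xi=(\xi_1,\dots,\xi_n)\in\CC^n$ is
\begin{equation}\label{eq:D}
\begin{gathered}
D(u;\xi)=\tr Y(u;\xi),\\
Y(u;\xi)=X_n(u-\xi_n)\cdots X_1(u-\xi_1)\,X_1(u+\xi_1)\cdots X_n(u+\xi_n),
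\end{gathered}
\end{equation}
where $\tr:\tl{n+1}\to\tl n$ closes the last strand. The Hamiltonian $h=-\sum_ie_i$ appears in the expansion of $D(u;0)$ about $u=0$.

For $|\beta|<2$, the Gram form on a standard module $\V{n,d}$ is in general indefinite or degenerate, so it says little about the diagonalisability of these operators or the reality of their eigenvalues. Inner products for which every $e_j$ is self-adjoint are available for $\beta>2\cos\frac\pi n$, and on some quotients at roots of unity. They were used by Korff and Weston \cite{KW07} for $h$, and by Poncini and Rasmussen \cite{PR22} for $D(u;0)$. The part of this range below $\beta=2$ disappears as $n$ grows. Morin-Duchesne and Saint-Aubin \cite{MSA11} report a computer construction of an inner product for $D(u;0)$ when $n\le12$.

For $h$, the question was settled by Morin-Duchesne, Rasmussen, Ruelle and Saint-Aubin \cite{MRRS}. For all real $\beta$, they embed $\V{n,d}$ in a hermitian chain of $n-1$ spins and pull back its inner product. They ask whether their result extends to the transfer matrices with inhomogeneities. Two obstacles stand in the way. Their intertwining relation is proved for the single operator $h$, by an induction that uses its locality. Moreover, for real $\xi\neq0$, even a six-vertex transfer matrix with real boundary fields is in general not hermitian, so an embedding alone is not enough.

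We answer this question and determine how far the inhomogeneities can be moved. Call $\xi$ \emph{self-conjugate} if the multiset $\{[\xi_1]^2,\dots,[\xi_n]^2\}$ is stable under complex conjugation. Equivalently, the function
\begin{equation}\label{eq:Phi}
\Phi(u)=\prod_{j=1}^n[u+\xi_j][u-\xi_j]=\prod_{j=1}^n\big([u]^2-[\xi_j]^2\big)
\end{equation}
is real for real $u$. Any list of real numbers, imaginary numbers and conjugate pairs, in any order, is self-conjugate. We prove three theorems.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\beta\in\RR$. Let $\xi$ be self-conjugate, with $|\re\xi_j|<\half$ for all $j$, or more generally with
\begin{equation}\label{eq:domain}
|\re\xi_i|+|\re\xi_j|<1\qquad(i\neq j).
\end{equation}
Then every standard module $\V{n,d}$ carries an inner product $(\ |\ )_\xi$ such that
\begin{equation}\label{eq:adjoint}
\big(v\,\big|\,D(u;\xi)w\big)_\xi=\big(D(\bar u;\xi)v\,\big|\,w\big)_\xi,\qquad v,w\in\V{n,d},\quad u\in\CC.
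\end{equation}
In particular, the $D(u;\xi)$ have a common eigenbasis in $\V{n,d}$, and their eigenvalues are real for real $u$.
\end{theorem}

The main theorem of \cite{MRRS} is recovered at $\xi=0$ from the first order in $u$; see Section~\ref{sec:ham}. The reality of the eigenvalues persists on the edge of the strip and on all modules, including the spin module of the six-vertex model.

\begin{theorem}\label{thm:real}
Let $n\ge2$ and $\beta,u\in\RR$, and let $\xi$ be self-conjugate with $|\re\xi_j|\le\half$ for all $j$. Then $D(u;\xi)$ has real eigenvalues on every finite-dimensional $\tl n(\beta)$-module.
\end{theorem}

Neither the open strip in Theorem~\ref{thm:main} nor the closed one in Theorem~\ref{thm:real} can be enlarged. For $\lambda\ne0$, the transfer matrix has period $p=\pi/\lambda$ in each $\xi_j$. Up to signs and periods, the next statement therefore covers every point outside the open strip.

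\begin{theorem}\label{thm:sharp}
Let $\beta\in\RR$ and $\re\xi_*\ge\half$. If $|\beta|<2$, assume also that $\re\xi_*\le p/2$.
\begin{enumerate}
\item[\rm(i)] Suppose that $\re\xi_*=\half$, and let $\xi=-(\bar\xi_*,\bar\xi_*,\xi_*,0,\dots,0,\xi_*)$. For every $n\ge4$ and all $u$ outside a discrete set, $D(u;\xi)$ is not diagonalisable on $\V{n,n-2}$.
\item[\rm(ii)] Suppose that $\re\xi_*>\half$. Fix $\theta\in\ir\RR$ with $[\theta]^2\ne[\xi_*-1]^2$, and let $\xi$ consist of three copies of $\xi_*$, three of $\bar\xi_*$ and $n-6$ of $\theta$. For all large $n$ and all real $u$ outside a discrete set, $D(u;\xi)$ has a non-real eigenvalue on $\V{n,n-2}$.
\end{enumerate}
\end{theorem}

The closest result of this shape that we know is due to Mukhin, Tarasov and Varchenko \cite{MTV12}. Using the closed XXX chain, they prove the reality of spaces of quasi-exponentials whose discrete Wronskian is real and has its zeros in a strip. We borrow from their work the idea of twisting a hermitian form by $R$-matrices and proving positivity by deformation. That idea needs a positive form to start from, which for $|\beta|<2$ is supplied here by an inhomogeneous version of the map of \cite{MRRS}. We analyse this map with a trigonometric form of Baxter's vertex-face vectors \cite{B73}. Related spectral equivalences between boundary conditions were found by Nichols, Rittenberg and de Gier \cite{NRG05} and by Bajnok \cite{B06}.

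Section~\ref{sec:TL} collects the properties of the transfer matrices that we need. Section~\ref{sec:int} constructs the intertwiner and the positive operator from which the inner product is built; one local computation is left to Appendix~\ref{app}. Theorems~\ref{thm:main} and~\ref{thm:real} are proved in Section~\ref{sec:diag}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}. Section~\ref{sec:disc} discusses what remains open.

\subsection*{Glossary of symbols}
\begin{tabular}{ll}
$\V{n,d}$: standard module & Section~\ref{sec:modules}\\
$W$, $r_i$: group of signed permutations and its generators & Section~\ref{sec:W}\\
$T_g(\xi)$, $\TT_g(\xi)$: operators attached to $g\in W$, on links and on spins & Sections~\ref{sec:W}, \ref{sec:6v}\\
$\XX_i(x)$, $\DD(u;\xi)$: six-vertex operators and transfer matrix & Section~\ref{sec:6v}\\
$f(\xi):\V{n,d}\to(\CC^2)^{\otimes n}$: intertwiner & Section~\ref{sec:f}\\
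$S(\xi)$: matrix of the inner product & Equation~\eqref{eq:S}
\end{tabular}

\section{The Temperley-Lieb algebra and its transfer matrices}\label{sec:TL}

\subsection{Standard modules}\label{sec:modules}

The algebra $\tl n(\beta)$ has generators $e_1,\dots,e_{n-1}$ and relations
\begin{equation}
e_j^2=\beta e_j,\qquad e_je_{j\pm1}e_j=e_j,\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\end{equation}
Let $0\le d\le n$ with $n-d$ even. An $(n,d)$-link joins $n-d$ of the nodes $1,\dots,n$ by non-crossing arcs. The other $d$ nodes are the defects, and no arc passes over them. These links form a basis of $\V{n,d}$. The algebra acts by concatenation, with a factor $\beta$ for each loop and the result zero if two defects are joined. We write $\mathcal A(w)$ for the set of arcs $(i,j)$, $i<j$, of a link $w$. An arc is \emph{outer} if no other arc passes over it.

We use two standard facts \cite{RSA14}. Every irreducible module is a quotient of a standard one. Also, $\V{n,d}$ carries the Gram form, for which each $e_j$ is self-adjoint and which is non-degenerate for $\beta>2$. This form is positive-definite for large $\beta$, hence for all $\beta>2$.

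The map $e_j\mapsto-e_j$ is an isomorphism between $\tl n(\beta)$ and $\tl n(-\beta)$. For $\beta\ne0$, it preserves the face operators \eqref{eq:X}, and it preserves $D(u;\xi)$ up to sign. It also identifies the standard modules, once each link $w$ is multiplied by $\prod_{(i,j)\in\mathcal A(w)}(-1)^i$. \emph{We therefore assume from now on that $\beta\ge0$}, so that $\beta=[2]$ and $\epsilon=1$.

\subsection{Face operators}

The function $[x]$ is odd and satisfies $\overline{[x]}=[\bar x]$, as well as
\begin{gather}
[x+y][x-y]=[x]^2-[y]^2,\qquad [1+x]=[1-x]+\beta[x],\label{eq:id1}\\
[1+x][y]+[x][1-y]=[x+y].\label{eq:id2}
\end{gather}
Its zeros are the multiples of $p$, or only $0$ if $\lambda=0$. Since $p$ is either imaginary or at least $2$,
\begin{equation}\label{eq:nozero}
[x]\neq0\qquad\text{for}\quad 0<|\re x|<2 .
\end{equation}
We put $q^x=e^{\ir\lambda x}$. The face operators satisfy $X_j(0)=1$, $X_j(1)=e_j$, and the inversion and Yang-Baxter relations
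\begin{gather}
X_j(x)X_j(-x)=[1-x][1+x],\label{eq:inv}\\
X_j(x)X_{j+1}(x+y)X_j(y)=X_{j+1}(y)X_j(x+y)X_{j+1}(x).\label{eq:YB}
\end{gather}
For fixed $\xi$, the elements $D(u;\xi)$, $u\in\CC$, commute with one another \cite{S88,BPO96,PRZ06}.

Let $\mathcal P_n$ be the span of the functions $q^{2ku}$ with $-n\le k\le n$, or the space of polynomials in $u$ of degree at most $2n$ if $\lambda=0$. The coefficients of $D(u;\xi)$ lie in $\mathcal P_n$. An element of $\mathcal P_n$ is determined by its values at $2n+1$ points that are distinct modulo $p$. Two values of the transfer matrix follow from \eqref{eq:inv} and $\tr X_n(x)=[2-x]$:
\begin{align}
D(0;\xi)&=\beta\,\Phi(1),\label{eq:D0}\\
D(-\xi_n;\xi)&=[2+2\xi_n]\,X_{n-1}(-\xi_n-\xi_{n-1})\cdots X_1(-\xi_n-\xi_1)\nonumber\\
&\hspace{4cm}\times X_1(\xi_1-\xi_n)\cdots X_{n-1}(\xi_{n-1}-\xi_n).\label{eq:Dxi}
\end{align}

\subsection{Signed permutations of the inhomogeneities}\label{sec:W}

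The group $W$ of signed permutations acts on $\CC^n$. It is generated by $r_0$, which changes the sign of $\xi_1$, and by $r_1,\dots,r_{n-1}$, where $r_i$ exchanges $\xi_i$ and $\xi_{i+1}$. Set
\begin{equation}
\alpha_0(\xi)=-\xi_1,\qquad \alpha_i(\xi)=\xi_i-\xi_{i+1},\qquad X_0(x)=[1-x].
\end{equation}
We call $\xi$ \emph{regular} if none of the numbers $[1\pm\xi_i]$ and $[1\pm\xi_i\pm\xi_j]$, $i\ne j$, vanishes. The regular points form a $W$-stable set. By \eqref{eq:nozero}, it contains all points satisfying \eqref{eq:domain}. On this set, define
\begin{equation}
T_i(\xi)=\frac{X_i(\alpha_i(\xi))}{[1-\alpha_i(\xi)]},\qquad 0\le i\le n-1 .
\end{equation}
These operators respect the Coxeter relations of $W$. This follows from \eqref{eq:inv} and \eqref{eq:YB} and, for $(r_0r_1)^2=(r_1r_0)^2$, from $T_0=1$ and the commutativity of the $X_1(x)$. They therefore extend to invertible elements $T_g(\xi)$, $g\in W$, with
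\begin{equation}\label{eq:cocycle}
T_{r_i}(\xi)=T_i(\xi),\qquad T_{g'g}(\xi)=T_{g'}(g\xi)\,T_g(\xi).
\end{equation}
The following exchange relation is familiar from inhomogeneous loop models \cite{DF05}.

\begin{lemma}\label{lem:exchange}
For regular $\xi$ and $g\in W$, we have $T_g(\xi)D(u;\xi)=D(u;g\xi)T_g(\xi)$.
\end{lemma}

\begin{proof}
For $g=r_0$, the two middle factors of $Y$ commute. For $g=r_i$ with $i\ge1$, let $x=\xi_i-\xi_{i+1}$. By \eqref{eq:YB},
\begin{align*}
X_i(x)X_{i+1}(u-\xi_{i+1})X_i(u-\xi_i)&=X_{i+1}(u-\xi_i)X_i(u-\xi_{i+1})X_{i+1}(x),\\
X_{i+1}(x)X_i(u+\xi_i)X_{i+1}(u+\xi_{i+1})&=X_i(u+\xi_{i+1})X_{i+1}(u+\xi_i)X_i(x).
\end{align*}
Hence $X_i(x)Y(u;\xi)=Y(u;r_i\xi)X_i(x)$. Since $X_i(x)\in\tl n$, it can be taken out of $\tr$.
\end{proof}

\section{Intertwiners and inner products}\label{sec:int}

The inner product will have the matrix $f^\dagger\TT f$. Here $f$ embeds the standard module in a six-vertex model with real boundary fields, and $\TT$ is a positive-definite operator on the spins.

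\subsection{A six-vertex transfer matrix}\label{sec:6v}

For $i\ge1$, let $\XX_i(x)$ act on the spins $i$ and $i+1$, and let $\XX_0(x)$ act on the first spin, by the matrices
\begin{equation}\label{eq:XX}
\XX(x)=\begin{pmatrix}[1-x]&0&0&0\\0&1&[x]&0\\0&[x]&1&0\\0&0&0&[1-x]\end{pmatrix},\qquad
\XX_0(x)=\begin{pmatrix}[1-x]&0\\0&[1+x]\end{pmatrix}.
\end{equation}
The bases are $(++,+-,-+,--)$ and $(+,-)$. These are the symmetric six-vertex $R$-matrix and a diagonal $K$-matrix \cite{B82,S88}. All the $\XX_i$ satisfy \eqref{eq:inv}, those with $i\ge1$ satisfy \eqref{eq:YB}, and
\begin{equation}
\XX_0(y)\XX_1(x+y)\XX_0(x)\XX_1(x-y)=\XX_1(x-y)\XX_0(x)\XX_1(x+y)\XX_0(y).
\end{equation}
(The two sides are transposes of each other, and both off-diagonal entries of the central block equal $[2x][1-y][1+y]$.) For regular $\xi$, the operators
\begin{equation}
\TT_i(\xi)=\frac{\XX_i(\alpha_i(\xi))}{[1-\alpha_i(\xi)]}
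\end{equation}
thus extend to invertible operators $\TT_g(\xi)$ on $(\CC^2)^{\otimes n}$ obeying the rule \eqref{eq:cocycle}.

With an auxiliary spin in position $n+1$, we define
\begin{equation}
\begin{gathered}
\DD(u;\xi)=-\mathrm{Tr}_{n+1}\big(\sigma^z_{n+1}\YY(u;\xi)\big),\\
\YY(u;\xi)=\XX_n(u-\xi_n)\cdots\XX_1(u-\xi_1)\,\XX_0(u)\,\XX_1(u+\xi_1)\cdots\XX_n(u+\xi_n).
\end{gathered}
\end{equation}
The advantage of \eqref{eq:XX} over the face operators is that $\XX_i(x)^\dagger=\XX_i(\bar x)$ for the usual inner product of spins. Consequently,
\begin{equation}\label{eq:DDdagger}
\DD(u;\xi)^\dagger=\DD(\bar u;-\bar\xi).
\end{equation}

\begin{proposition}\label{prop:pos}
Let $\xi$ satisfy \eqref{eq:domain}, and let $g\in W$ satisfy $g^2=1$ and $g\xi=-\bar\xi$. Then $\TT_g(\xi)$ is hermitian and positive-definite.
\end{proposition}

\begin{proof}
By the inversion relation, $\TT_i(\xi)^\dagger=\TT_i(\bar\xi)=\TT_i(-\bar\xi)^{-1}$. The map $\xi\mapsto-\bar\xi$ commutes with $W$, so the identity $\TT_g(\xi)^\dagger=\TT_g(-\bar\xi)^{-1}$ extends from the generators to all of $W$. Our assumptions on $g$ give $\TT_g(-\bar\xi)\TT_g(\xi)=\TT_{g^2}(\xi)=1$. Hence $\TT_g(\xi)$ is hermitian.

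The hypotheses also hold for $\tau\xi$ with $0\le\tau\le1$. Thus $\TT_g(\tau\xi)$ is a continuous path of invertible hermitian matrices. It starts at the identity, and no eigenvalue can pass through zero.
\end{proof}

\subsection{Construction of the intertwiner}\label{sec:f}

Let $M=\frac{n-d}2$. Consider the spin states $\ket s=\ket{s_1\dots s_n}$, $s_j=\pm1$, with exactly $M$ down spins, and write $\nu_j=\frac12(1-s_j)\in\{0,1\}$. For an $(n,d)$-link $w$, set
\begin{equation}\label{eq:f}
f(\xi)w=\sum_sc_s(w)\ket s,\qquad
c_s(w)=\prod_{(i,j)\in\mathcal A(w)}(-1)^{m_{ij}-1}\,\big[m_{ij}+\nu_i\xi_i-\nu_j\xi_j\big],
\end{equation}
where $m_{ij}$ is the integer $\frac12\big(1-s_i-\dots-s_{j-1}\big)$. For example, if $w_j$ denotes the link whose only arc is $(j,j+1)$, then on $\V{3,1}$
\begin{equation}
\begin{aligned}
f(\xi)w_1&=[1+\xi_1]\,\ket{{-}{+}{+}}+[\xi_2]\,\ket{{+}{-}{+}},\\
f(\xi)w_2&=[1+\xi_2]\,\ket{{+}{-}{+}}+[\xi_3]\,\ket{{+}{+}{-}}.
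\end{aligned}
\end{equation}

Define the \emph{excess} of an arc $(i,j)$ by
\begin{equation}
k_{ij}=\nu_i+\dots+\nu_j-\half(j-i+1),\qquad\text{so that}\qquad m_{ij}=k_{ij}+1-\nu_j .
\end{equation}
The next two statements adapt arguments of \cite{MRRS}.

\begin{lemma}\label{lem:support}
If $c_s(w)\ne0$, then all arcs of $w$ have non-negative excess, the outer arcs have excess zero, and the spins at the defects are up.
\end{lemma}

\begin{proof}
We proceed from the innermost arcs outwards. Let $k'\ge0$ be the total excess of the arcs immediately under $(i,j)$. Then
\begin{equation}\label{eq:excess}
k_{ij}=k'+\nu_i+\nu_j-1 .
\end{equation}
This is negative only if $k'=\nu_i=\nu_j=0$. In that case $m_{ij}=0$, and the factor of this arc in \eqref{eq:f} vanishes. So every excess is non-negative. The outer arcs then cover at least $M$ down spins, and there are only $M$ in all.
\end{proof}

If $c_s(w)\neq0$ and the last spin is down, then $n$ ends an outer arc $(i,n)$ with $m_{in}=\nu_i=0$, whose factor is $[\xi_n]$. At $\xi=0$ the last spin is therefore up, and deleting it turns $f(0)$ into the map $f_{n,d}$ of \cite{MRRS}.

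\begin{proposition}\label{prop:inj}
If $[1+\xi_j]\neq0$ for all $j$, then $f(\xi)$ is injective.
\end{proposition}

\begin{proof}
Let $s_w$ be the state whose down spins are at the left ends of the arcs of $w$. It determines $w$, and $c_{s_w}(w)=\prod_{(i,j)\in\mathcal A(w)}[1+\xi_i]\ne0$.

Suppose that $c_s(w)\neq0$. By Lemma~\ref{lem:support}, for each $l$, the number of down spins of $s$ to the right of $l$ is at least the number of arcs lying to the right of $l$. For $s_w$ these two numbers agree. So each partial sum $\nu_1+\dots+\nu_l$ is at most its value for $s_w$, and $s\le s_w$ in the lexicographic order of $(\nu_1,\dots,\nu_n)$. The vectors $f(\xi)w$ have distinct leading terms and are linearly independent.
\end{proof}

\subsection{Intertwining relations}

The map $f$ is not a homomorphism of modules. Instead, it converts each face operator into its six-vertex counterpart while its own arguments are permuted. This is proved in Appendix~\ref{app}.

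\begin{proposition}\label{prop:local}
For all $\xi\in\CC^n$ and $0\le i\le n-1$,
\begin{equation}\label{eq:local}
f(r_i\xi)\,X_i(\alpha_i(\xi))=\XX_i(\alpha_i(\xi))\,f(\xi).
\end{equation}
In particular, $f(g\xi)T_g(\xi)=\TT_g(\xi)f(\xi)$ for regular $\xi$ and all $g\in W$.
\end{proposition}

To pass to the transfer matrices, we apply this relation on $n+2$ nodes.

\begin{proposition}\label{prop:transfer}
On $\V{n,d}$, we have $[u]\,f(\xi)\,D(u;\xi)=\DD(u;\xi)\,f(\xi)$ for all $u$ and $\xi$.
\end{proposition}

\begin{proof}
For $v\in\V{n,d}$, let $v^\cap\in\V{n+2,d}$ be obtained by appending the arc $(n+1,n+2)$. By the definition of $\tr$,
\begin{equation}\label{eq:cap}
e_{n+1}Y(u;\xi)\,v^\cap=\big(D(u;\xi)v\big)^\cap .
\end{equation}
The new arc is outer, so Lemma~\ref{lem:support} and \eqref{eq:f} give
\begin{equation}\label{eq:fcap}
f(\xi,a,b)\,v^\cap=f(\xi)v\otimes\big([1+a]\,\ket{{-}{+}}+[b]\,\ket{{+}{-}}\big).
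\end{equation}
Start from the list $(\xi,-u,u-1)$. Move $-u$ to the first position, change its sign, move it back, and exchange the last two entries. The result is $(\xi,u-1,u)$. The successive arguments in \eqref{eq:local} are $u+\xi_n,\dots,u+\xi_1$, then $u$, then $u-\xi_1,\dots,u-\xi_n$, and finally $1$. Therefore
\begin{equation}
[1-u]\,f(\xi,u-1,u)\,e_{n+1}Y(u;\xi)\,v^\cap=\XX_{n+1}(1)\,\YY(u;\xi)\,f(\xi,-u,u-1)\,v^\cap .
\end{equation}
Put $\ket\sigma=\ket{{+}{-}}+\ket{{-}{+}}$. By \eqref{eq:cap} and \eqref{eq:fcap}, the left side is $[1-u][u]\,f(\xi)D(u;\xi)v\otimes\ket\sigma$. On the right side, $\XX(1)=\ket\sigma\bra\sigma$ and
\[
f(\xi,-u,u-1)\,v^\cap=[1-u]\,f(\xi)v\otimes\big(\ket{{-}{+}}-\ket{{+}{-}}\big).
\]
As $\YY$ does not act on the last spin, the right side is $[1-u]\,\DD(u;\xi)f(\xi)v\otimes\ket\sigma$. We cancel $[1-u]$, using continuity at its zeros.
\end{proof}

\section{Diagonalisability and reality of spectra}\label{sec:diag}

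\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Since $\xi$ is self-conjugate, there is an involution $j\mapsto j'$ of the indices with $[\xi_{j'}]^2=[\bar\xi_j]^2$. By \eqref{eq:id1}, there are signs $\varepsilon_j=\varepsilon_{j'}$ such that
\begin{equation}\label{eq:pairing}
[\varepsilon_j\xi_{j'}+\bar\xi_j]=0 .
\end{equation}
Let $g\in W$ be the involution given by $(g\xi)_j=\varepsilon_j\xi_{j'}$. By \eqref{eq:domain} and \eqref{eq:nozero}, the arguments in \eqref{eq:pairing} have real part zero. If $\beta\le2$, the zeros of $[x]$ are real, so $g\xi=-\bar\xi$.

\paragraph{The main case.} Suppose that $g\xi=-\bar\xi$, with any $\beta\ge0$. In the link basis, define
\begin{equation}\label{eq:S}
S(\xi)=f(\xi)^\dagger\,\TT_g(\xi)\,f(\xi)=f(\xi)^\dagger f(-\bar\xi)\,T_g(\xi).
\end{equation}
The two expressions agree by Proposition~\ref{prop:local}. The first is hermitian and positive-definite by Propositions~\ref{prop:pos} and~\ref{prop:inj}. Using the second, together with Lemma~\ref{lem:exchange}, Proposition~\ref{prop:transfer} and \eqref{eq:DDdagger}, we find
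\begin{align*}
[u]\,S(\xi)D(u;\xi)&=[u]\,f(\xi)^\dagger f(-\bar\xi)\,D(u;-\bar\xi)\,T_g(\xi)\\
&=f(\xi)^\dagger\,\DD(u;-\bar\xi)\,f(-\bar\xi)\,T_g(\xi)\\
&=\big(\DD(\bar u;\xi)f(\xi)\big)^\dagger f(-\bar\xi)\,T_g(\xi)\\
&=[u]\,D(\bar u;\xi)^\dagger S(\xi).
\end{align*}
Cancelling $[u]$ shows that $(v|w)_\xi=v^\dagger S(\xi)w$ satisfies \eqref{eq:adjoint}.

\paragraph{The remaining case.} If $\beta>2$, the period $p$ is imaginary, and \eqref{eq:pairing} only gives $g\xi=-\bar\xi$ modulo $p$. Both $D(u;\xi)$ and $T_g(\xi)$ are $p$-periodic in each $\xi_j$. After translating entries by periods, we can write $\xi=\xi^0+\xi^1$, where $g\xi^1=-\bar\xi^1$, each $\xi^0_j$ is $0$ or $p/2$, and $\xi_j^0=0$ whenever $j\ne j'$.

Let $\langle\ |\ \rangle$ be the Gram form, which is now positive-definite, and let $*$ denote its adjoint. Then $X_i(x)^*=X_i(\bar x)$ and $D(u;\xi)^*=D(\bar u;-\bar\xi)$. As in Proposition~\ref{prop:pos}, the operator $T_g(\xi^0+\tau\xi^1)$ is self-adjoint and invertible for $0\le\tau\le1$.

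It equals $1$ at $\tau=0$. Indeed, $g$ is a product of sign changes and of the transpositions $(j\,j')$, and each of these fixes $\xi^0$ modulo $p$. Write such a factor as $k^{-1}r_ik$ with $k\in W$. Then $T_i(k\xi^0)=1$, so
\[
T_{k^{-1}r_ik}(\xi^0)=T_k(\xi^0)^{-1}\,T_i(k\xi^0)\,T_k(\xi^0)=1 .
\]
It follows that $(v|w)_\xi=\langle v|T_g(\xi)w\rangle$ is an inner product, and Lemma~\ref{lem:exchange} gives \eqref{eq:adjoint}.

In both cases, the $D(u;\xi)$ with real $u$ are commuting self-adjoint operators. They have a common eigenbasis, which serves for complex $u$ as well, by analyticity.\qed

\subsection{Proof of Theorem~\ref{thm:real}}

The arguments in \eqref{eq:pairing} again have real part zero. These relations therefore survive when $\xi$ is replaced by $\tau\re\xi+\ir\im\xi$. For $0\le\tau<1$, this point satisfies the hypotheses of Theorem~\ref{thm:main}. Letting $\tau\to1$, we see that $D(u;\xi)$ has real eigenvalues on each standard module, hence on each irreducible module. Its eigenvalues on any finite-dimensional module are those on the composition factors.\qed

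\subsection{Hamiltonians with impurities}\label{sec:ham}

Theorem~\ref{thm:main} also enlarges the class of local Hamiltonians known to be self-adjoint on the standard modules. Put $\gamma(x)=[x]/[1-x]$.

\begin{proposition}\label{prop:ham}
Let $\xi$ be as in Theorem~\ref{thm:main}. Assume that $\xi_n=0$ and that no two consecutive entries are non-zero. Then
\begin{equation}
h_\xi=-\frac{e_1}{1-[\xi_1]^2}-\sum_{j=2}^{n-1}\Big(e_j+\gamma(\xi_j)\,e_{j-1}e_j+\gamma(-\xi_j)\,e_je_{j-1}\Big)
\end{equation}
is self-adjoint for $(\ |\ )_\xi$ on each $\V{n,d}$.
\end{proposition}

\begin{proof}
Let $R_j(x)=1+\gamma(x)e_j$ and $a_j=1/(1-[\xi_j]^2)$. Let $c=\lambda/\sin\lambda$, with $c=1$ if $\lambda=0$. The operator $D(u;\xi)/\Phi(1-u)$ is self-adjoint for small real $u$, and is given by \eqref{eq:D} with $R_j$ in place of $X_j$. Since $\gamma'(x)=c/[1-x]^2$, we have
\[
R_j(u-\xi_j)R_j(u+\xi_j)=1+2c\,a_je_j\,u+O(u^2).
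\]
The derivative of $D(u;\xi)/\Phi(1-u)$ at $u=0$ is therefore
\[
2c\,\tr\sum_{j=1}^na_j\,R_n(-\xi_n)\cdots R_{j+1}(-\xi_{j+1})\,e_j\,R_{j+1}(\xi_{j+1})\cdots R_n(\xi_n).
\]
If $j=n$ or $\xi_{j+1}=0$, the $j$-th term is $a_je_j$. Otherwise $\xi_j=\xi_{j+2}=0$, and the term is
\[
e_j+\gamma(\xi_{j+1})\,e_je_{j+1}+\gamma(-\xi_{j+1})\,e_{j+1}e_j+(1-a_{j+1})\,e_{j+1}.
\]
The sum is $e_n-h_\xi$, so the derivative is $2c\,(1-\beta h_\xi)$. This proves the claim for $\beta>0$. For $\beta=0$, let $\lambda\to\frac\pi2$ in $S(\xi)h_\xi=h_\xi^\dagger S(\xi)$, with $\xi$ and $g$ fixed.
\end{proof}

At $\xi=0$, we have $h_\xi=h$ and $S(0)=f_{n,d}^\dagger f_{n,d}$. This is the main theorem of \cite{MRRS}, with the same inner product. For $\beta\le2$, taking only $\xi_1$ non-zero, in $\ir\RR\cup(0,1)$, gives $e_1$ an arbitrary positive coupling.

\section{Optimality of the strip}\label{sec:sharp}

Both parts of Theorem~\ref{thm:sharp} concern $\V{n,n-2}$. Its basis is $w_1,\dots,w_{n-1}$, with $e_iw_i=\beta w_i$, $e_iw_{i\pm1}=w_i$, and $e_iw_j=0$ for $|i-j|>1$.

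\subsection{Jordan blocks on the edge}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\rm(i)}]
Let $x=\xi_*-\bar\xi_*$. This number is imaginary, so $[1\pm x]\ne0$. We have $\xi_*+\bar\xi_*=1$, $2\xi_*=1+x$ and $e_1X_1(x)=[1+x]e_1$. Equation \eqref{eq:Dxi} therefore becomes
\begin{equation}
D(\xi_*;\xi)=[1-x][1+x]\;A\,X_3(1+x)\,e_2e_1\,X_2(x)\,B ,
\end{equation}
with $A=X_{n-1}(\xi_*)\cdots X_4(\xi_*)$ and $B=X_4(\xi_*)\cdots X_{n-1}(\xi_*)$. These two products are invertible by \eqref{eq:nozero} and \eqref{eq:inv}, and they commute with $e_1$ and $e_2$.

The operator $D(\xi_*;\xi)$ is non-zero on $\V{n,n-2}$, because
\[
X_3(1+x)\,e_2e_1X_2(x)\,w_2=[1+x]\big([1+x]\,w_3-[x]\,w_2\big)\neq0 .
\]
On the other hand, \eqref{eq:id1} gives $X_2(x)X_3(1+x)e_2=[1-x][1+x]\,e_3e_2$. The square of $D(\xi_*;\xi)$ thus contains the factor
\[
e_1X_2(x)\,BA\,X_3(1+x)\,e_2=[1-x][1+x]\,BA\,e_1e_3e_2 ,
\]
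which vanishes on $\V{n,n-2}$. So $D(\xi_*;\xi)$ is a non-zero nilpotent operator.

Suppose that $D(u;\xi)$ were diagonalisable for $2n+1$ values of $u$ that are distinct modulo $p$. By interpolation in $\mathcal P_n$, $D(\xi_*;\xi)$ would be a linear combination of commuting diagonalisable operators. It would then be diagonalisable, a contradiction.
\end{proof}

\subsection{Eigenvalues in the one-arc sector}

The next lemma is the one-particle Bethe ansatz \cite{S88}. We derive it in the link basis to fix the conventions.

\begin{lemma}\label{lem:bethe}
Assume that $\Phi(u)-\Phi(1-u)$ is not identically zero. Let $\zeta$ satisfy
\begin{equation}\label{eq:bethe}
\Phi(\half+\zeta)=\Phi(\half-\zeta)\ne0,\qquad[2\zeta]\neq0 .
\end{equation}
Then $D(u;\xi)$ has on $\V{n,n-2}$ the eigenvalue
\begin{equation}\label{eq:Lambda}
\Lambda(u)=\frac{[2-2u]\,\Phi(1-u)-[2u]\,\Phi(u)}{[1-2u]}+\frac{[2u][2-2u]}{[1-2u]}\cdot\frac{\Phi(1-u)-\Phi(u)}{[u-\frac12]^2-[\zeta]^2}.
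\end{equation}
\end{lemma}

\begin{proof}
By Hurwitz's theorem, a solution of \eqref{eq:bethe} persists under small changes of $\xi$. By continuity, we may thus assume that $\xi$ is regular, that $[1\pm2\xi_j]\ne0$, and that the $2n+1$ points $0,\pm\xi_j$ are distinct modulo $p$.

The function $\Lambda$ has no poles. Those at the zeros of $[1-2u]$ cancel because the numerators are $p$-periodic and odd under $u\mapsto1-u$. The others cancel by \eqref{eq:bethe}. Counting degrees gives $\Lambda\in\mathcal P_n$.

Put
\[
\rho_k(\zeta)=\frac{[\frac12+\zeta-\xi_k]}{[\frac12-\zeta+\xi_k]},\qquad
\Psi_j=\prod_{k\le j}\rho_k(\zeta)-\prod_{k\le j}\rho_k(-\zeta),\qquad
\Psi(\xi)=\sum_{j=1}^{n-1}\Psi_jw_j .
\]
We have $\Psi_0=0$, and $\Psi_n=0$ by \eqref{eq:bethe}. By \eqref{eq:id2}, the numerator of $\Psi_1$ is $[2\zeta]$, so $\Psi(\xi)\ne0$. With $x=\xi_i-\xi_{i+1}$, two applications of \eqref{eq:id2} give, for any value of the argument $\zeta$,
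\[
[1+x]\,\rho_i+[x]=\frac{[\frac12+\zeta-\xi_{i+1}]}{[\frac12-\zeta+\xi_i]}=\big([1-x]-[x]\,\rho_i\big)\rho_{i+1}.
\]
Now $T_i(\xi)$ changes only the $i$-th component of $\Psi$, which becomes
\[
\frac{[1+x]\,\Psi_i+[x]\,(\Psi_{i-1}+\Psi_{i+1})}{[1-x]} .
\]
Hence $T_i(\xi)\Psi(\xi)=\Psi(r_i\xi)$ for $i\ge1$. Changing the sign of $\xi_1$ divides both $\rho_1(\zeta)$ and $\rho_1(-\zeta)$ by their product, so $\Psi(\xi)=\rho_1(\zeta)\rho_1(-\zeta)\Psi(r_0\xi)$. Finally, $\xi_n$ does not appear in $\Psi(\xi)$.

The product in \eqref{eq:Dxi} moves $\xi_n$ to the first position and brings it back with the opposite sign. Therefore
\[
D(-\xi_n;\xi)\Psi(\xi)=\frac{[2+2\xi_n]\,\Phi(1+\xi_n)}{[1+2\xi_n]}\,\rho_n(\zeta)\rho_n(-\zeta)\,\Psi(\xi).
\]
This scalar is $\Lambda(-\xi_n)$, because at $u=-\xi_n$ we have $\Phi(u)=0$ and
\[
1+\frac{[2u]}{[u-\frac12]^2-[\zeta]^2}=\frac{[u+\frac12]^2-[\zeta]^2}{[u-\frac12]^2-[\zeta]^2}=\rho_n(\zeta)\rho_n(-\zeta).
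\]
The same holds at every point $g\xi$, $g\in W$, with the same function $\Lambda$. Moreover, $T_g(\xi)\Psi(\xi)$ is a non-zero multiple of $\Psi(g\xi)$. By Lemma~\ref{lem:exchange}, the equation $D(u;\xi)\Psi(\xi)=\Lambda(u)\Psi(\xi)$ holds at all the points $u=\pm\xi_j$. It holds at $u=0$ by \eqref{eq:D0}, and hence for all $u$ by interpolation.
\end{proof}

\subsection{Non-real eigenvalues outside the strip}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,{\rm(ii)}]
Here $\xi$ is self-conjugate. For real $u$, the only quantity in \eqref{eq:Lambda} that can fail to be real is $[\zeta]^2$. It is thus enough to satisfy the hypotheses of Lemma~\ref{lem:bethe} with $[\zeta]^2\notin\RR$. Write
\begin{equation}\label{eq:ratio}
\frac{\Phi(\frac12+\zeta)}{\Phi(\frac12-\zeta)}=\big(G_{\xi_*}(\zeta)\,G_{\bar\xi_*}(\zeta)\big)^3\,G_\theta(\zeta)^{n-6},\qquad
G_a(\zeta)=\frac{[\zeta+\frac12+a][\zeta+\frac12-a]}{[\zeta-\frac12+a][\zeta-\frac12-a]}.
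\end{equation}
We work near $\zeta_0=\xi_*-\half$. Let $b=2\re\zeta_0$. Then $b>0$, and $b<p$ if $\beta<2$. So $[b]>0$, and $[x]$ has no zero with real part $b$. In particular, $[2\zeta_0]\ne0$.

At $\zeta_0$, the numerator of $G_{\xi_*}$ vanishes. The arguments in the denominators of $G_{\xi_*}$ and $G_{\bar\xi_*}$ have real part $-1$ or $b$, so these denominators do not vanish. The cube in \eqref{eq:ratio} therefore has a zero of some order $N\ge3$ at $\zeta_0$.

The denominator of $G_\theta(\zeta_0)$ is $[\xi_*-1]^2-[\theta]^2\neq0$. From \eqref{eq:id1} we get
\[
\big|[x+\half]\big|^2-\big|[x-\half]\big|^2=[2\re x],
\]
and taking $x=\zeta_0\pm\theta$ shows that $1<|G_\theta(\zeta_0)|<\infty$. The ratio \eqref{eq:ratio} thus vanishes at $\zeta_0$ and is not identically $1$.

On a small closed disc about $\zeta_0$, independent of $n$, write $(G_{\xi_*}G_{\bar\xi_*})^3=\varphi^N$ and $G_\theta^{-1}=\psi^N$. Here $\varphi$ and $\psi$ are holomorphic, $\varphi$ has a simple zero at $\zeta_0$ and no other zero, and $0<|\psi|\le\delta<1$. Let $\omega$ be an $N$-th root of unity. For large $n$, Rouch\'e's theorem gives a solution $\zeta_\omega$ of $\varphi=\omega\psi^{n-6}$ in the disc, and $\zeta_\omega-\zeta_0=O(\delta^n)$. It follows that $\psi(\zeta_\omega)^{n-6}=\psi(\zeta_0)^{n-6}(1+o(1))$.

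Since $\zeta_\omega\ne\zeta_0$ and $\zeta_\omega\to\zeta_0$, each $\zeta_\omega$ satisfies \eqref{eq:bethe} for large $n$. The derivative of $[\zeta]^2$ is a non-zero multiple of $[2\zeta]$, so
\[
[\zeta_\omega]^2=[\zeta_0]^2+C\,\omega\,\psi(\zeta_0)^{n-6}\big(1+o(1)\big)
\]
with a constant $C\ne0$. After a translation and a rescaling, these $N\ge3$ points converge to the vertices of a regular polygon. For large $n$ they are not collinear, and at least one of them is not real.
\end{proof}

\section{Discussion}\label{sec:disc}

The inner product of \cite{MRRS} is the homogeneous member of the family \eqref{eq:S}, and it makes the whole transfer matrix self-adjoint, not only $h$. For $\beta\ge0$ and real parameters, the face weights in \eqref{eq:D} are positive when $0<u\pm\xi_j<1$, which forces $|\xi_j|<\half$. Theorem~\ref{thm:main} thus applies throughout the regime in which the inhomogeneous loop model is a statistical model.

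The width of the strip is set by the values $x=\pm1$ at which the face operators become singular. On the edge, a conjugate pair $\xi_*,\bar\xi_*$ produces the argument $\xi_*+\bar\xi_*=1$. This stops the deformation in Proposition~\ref{prop:pos}, and it also creates the nilpotent operator of Theorem~\ref{thm:sharp}\,(i).

Theorem~\ref{thm:sharp} shows that the strip is maximal as a region from which inhomogeneities may be chosen freely. It does not describe, for a given $n$, the set of all $\xi$ with real spectra. That set is larger, as \eqref{eq:domain} already shows, and we have not determined it. Nor do our results decide the count of Jordan blocks of $h$ on projective modules suggested in \cite{MRRS}.

\appendix
\section{Proof of Proposition~\ref{prop:local}}\label{app}

\subsection{The boundary relation}

The coefficient $c_s(w)$ depends on $\xi_1$ only if $\nu_1=1$. In that case, either it vanishes identically or, by Lemma~\ref{lem:support}, node $1$ starts an outer arc $(1,j)$ of excess zero. Equation \eqref{eq:excess} then forces $\nu_j=0$, so $m_{1j}=1$ and the factor of this arc is $[1+\xi_1]$. Hence
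\[
f(\xi)=\diag\big(1,[1+\xi_1]\big)\,f(0,\xi_2,\dots,\xi_n),
\]
where the diagonal matrix acts on the first spin. This gives $\XX_0(-\xi_1)f(\xi)=[1+\xi_1]f(r_0\xi)$, which is \eqref{eq:local} for $i=0$.

\subsection{A product formula}

Both sides of \eqref{eq:local} are continuous in $\lambda$, so we may assume that $\lambda\ne0$. In the XXZ representation $\chi$ \cite{PS90}, the generator $e_i$ acts on the spins $i$ and $i+1$ as
\[
\big(q\ket{{+}{-}}+\ket{{-}{+}}\big)\big(\bra{{+}{-}}+q^{-1}\bra{{-}{+}}\big).
\]
Define $\iota:\V{n,d}\to(\CC^2)^{\otimes n}$ by placing $q\ket{{+}{-}}+\ket{{-}{+}}$ on the two ends of each arc and $\ket+$ on each defect. This map is a homomorphism. Indeed, contracting the above bra and ket along one spin gives the identity, contracting them along both gives $\beta$, and the bra annihilates $\ket{{+}{+}}$.

Fix a state $s$ with $M$ down spins. Put $t=-q$ and $\eta_j=s_1+\dots+s_{j-1}$, and define the covectors
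\begin{equation}
\phi_j=\big(t^{j}q^{\xi_j}\big)^{\nu_j}\big(\bra++z_j\bra-\big),\qquad z_j=t^{-\eta_j}q^{-2\nu_j\xi_j}.
\end{equation}
We claim that
\begin{equation}\label{eq:product}
(\phi_1\otimes\dots\otimes\phi_n)\,\iota(w)=C_{n,d}\;c_s(w),
\end{equation}
where $C_{n,d}\neq0$ does not depend on $s$, $w$ or $\xi$.

The left side is $\prod_j(t^jq^{\xi_j})^{\nu_j}\prod_{(i,j)\in\mathcal A(w)}(z_i+qz_j)$. For an arc $(i,j)$, we have $\eta_j-\eta_i=1-2m_{ij}$, and therefore
\[
z_i+qz_j=(q-q^{-1})\;t^{(1-\eta_i-\eta_j)/2}\;q^{-\nu_i\xi_i-\nu_j\xi_j}\;(-1)^{m_{ij}-1}\big[m_{ij}+\nu_i\xi_i-\nu_j\xi_j\big].
\]
If $c_s(w)=0$, both sides of \eqref{eq:product} vanish. Otherwise, Lemma~\ref{lem:support} shows that the $l$-th defect has $\nu=0$ and $\eta=l-1$. The powers $q^{\xi_j}$ then cancel, and the total exponent of $t$ is
\[
\sum_{j=1}^nj\nu_j+\frac12\Big(M+\binom d2-\sum_{j=1}^n\eta_j\Big).
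\]
Since $\sum_j\eta_j=\binom n2-2nM+2\sum_jj\nu_j$, this exponent depends only on $n$ and $d$. This proves \eqref{eq:product}.

\subsection{The bulk relation}

Let $i\ge1$ and $x=\xi_i-\xi_{i+1}$. The covectors $\phi_j$ with $j\ne i,i+1$ do not involve $\xi_i$ or $\xi_{i+1}$. They depend on $s_i$ and $s_{i+1}$ only through $s_i+s_{i+1}$, which $\XX_i$ preserves. By \eqref{eq:product}, it suffices to prove the relation for $\phi_i\otimes\phi_{i+1}$.

Put $a=q^{\xi_i}$ and $b=q^{\xi_{i+1}}$. For $(s_i,s_{i+1})=++,+-,-+,--$, the components of $\phi_i\otimes\phi_{i+1}$ are the rows of
\[
B(a,b)=\begin{pmatrix}
1&-q^{-1}&1&-q^{-1}\\
-qb&b^{-1}&-qb&b^{-1}\\
a&-qa&a^{-1}&-qa^{-1}\\
-qab&q^2ab^{-1}&-qa^{-1}b&q^2a^{-1}b^{-1}
\end{pmatrix},
\]
up to a factor $t^i$ for each down spin in the row label and a factor $t^{-\eta_i}$ for each down spin in the column label. These factors play no role, because $\XX(x)$ and $\chi(X_i(x))$ conserve the number of down spins. The identities
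\begin{equation}\label{eq:last}
[1-x]+q^{\pm1}[x]=q^{\pm x}
\end{equation}
give the matrix of $\chi(X_i(x))$, and it remains to check that, for $a=q^xb$,
\[
B(b,a)\begin{pmatrix}[1-x]&0&0&0\\0&q^x&[x]&0\\0&[x]&q^{-x}&0\\0&0&0&[1-x]\end{pmatrix}=\XX(x)\,B(a,b).
\]
The four central entries agree term by term. Each of the other twelve reduces to \eqref{eq:last} after division by a monomial. This proves \eqref{eq:local} for $i\ge1$.\qed

\begin{thebibliography}{99}

\bibitem{S88} E.K.~Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J.~Phys.~A \textbf{21} (1988) 2375.

\bibitem{BPO96} R.E.~Behrend, P.A.~Pearce, D.L.~O'Brien, \emph{Interaction-round-a-face models with fixed boundary conditions: the ABF fusion hierarchy}, J.~Stat.~Phys.~\textbf{84} (1996) 1.

\bibitem{PRZ06} P.A.~Pearce, J.~Rasmussen, J.-B.~Zuber, \emph{Logarithmic minimal models}, J.~Stat.~Mech.~(2006) P11017.

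\bibitem{KW07} C.~Korff, R.~Weston, \emph{PT symmetry on the lattice: the quantum group invariant XXZ spin-chain}, J.~Phys.~A \textbf{40} (2007) 8845, arXiv:math-ph/0703085.

\bibitem{PR22} X.~Poncini, J.~Rasmussen, \emph{Integrability of planar-algebraic models}, arXiv:2206.14462.

\bibitem{MSA11} A.~Morin-Duchesne, Y.~Saint-Aubin, \emph{The Jordan structure of two dimensional loop models}, J.~Stat.~Mech.~(2011) P04007, arXiv:1101.2885.

\bibitem{MRRS} A.~Morin-Duchesne, J.~Rasmussen, P.~Ruelle, Y.~Saint-Aubin, \emph{On the reality of spectra of $U_q(sl_2)$-invariant XXZ Hamiltonians}, J.~Stat.~Mech.~(2016) 053105, arXiv:1502.01859.

\bibitem{MTV12} E.~Mukhin, V.~Tarasov, A.~Varchenko, \emph{Reality property of discrete Wronski map with imaginary step}, Lett.~Math.~Phys.~\textbf{100} (2012) 151.

\bibitem{B73} R.J.~Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain, II}, Ann.~Phys.~\textbf{76} (1973) 25.

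\bibitem{NRG05} A.~Nichols, V.~Rittenberg, J.~de Gier, \emph{One-boundary Temperley-Lieb algebras in the XXZ and loop models}, J.~Stat.~Mech.~(2005) P03003, arXiv:cond-mat/0411512.

\bibitem{B06} Z.~Bajnok, \emph{Equivalences between spin models induced by defects}, J.~Stat.~Mech.~(2006) P06010, arXiv:hep-th/0601107.

\bibitem{RSA14} D.~Ridout, Y.~Saint-Aubin, \emph{Standard modules, induction and the structure of the Temperley-Lieb algebra}, Adv.~Theor.~Math.~Phys.~\textbf{18} (2014) 957.

\bibitem{DF05} P.~Di Francesco, \emph{Inhomogeneous loop models with open boundaries}, J.~Phys.~A \textbf{38} (2005) 6091.

\bibitem{B82} R.J.~Baxter, \emph{Exactly Solved Models in Statistical Mechanics}, Academic Press (1982).

\bibitem{PS90} V.~Pasquier, H.~Saleur, \emph{Common structures between finite systems and conformal field theories through quantum groups}, Nucl.~Phys.~B \textbf{330} (1990) 523.

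\end{thebibliography}

\end{document}
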